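\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Bilinear forms on the Dirichlet space without capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31C25, 47B35}
\maketitle

\section{Introduction}

\subsection{Overview}

Write $dA=dx\,dy/\pi$ on the unit disk $\disk$, and $\|\cdot\|_2$ for the norm
of $L^2(\disk,dA)$. The Dirichlet space $\D$ consists of the holomorphic
functions $f=\sum\hat f(n)z^n$ with $\|f'\|_2<\infty$. Its inner product is
\[
\langle f,g\rangle_\D=f(0)\overline{g(0)}+\int_\disk f'\,\overline{g'}\,dA
=\hat f(0)\overline{\hat g(0)}+\sum_{n\ge1}n\hat f(n)\overline{\hat g(n)}.
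\]
The sum is finite when $f$ is a polynomial. Hence every holomorphic $b$
defines a \emph{Hankel form} on pairs of polynomials,
\[
T_b(f,g)=\langle fg,b\rangle_\D .
\]
Its norm $\|T_b\|$ is the least constant with
$|T_b(f,g)|\le\|T_b\|\,\|f\|_\D\|g\|_\D$. The form is \emph{compact} if
$f\mapsto T_b(f,\cdot)$ extends to a compact operator from $\D$ to $\D^*$.

The space $\X$ consists of those $b$ for which $|b'|^2dA$ is a \emph{Carleson
measure} for $\D$, that is, for which
\[
\|b\|_\X=|b(0)|+\sup\{\|gb'\|_2:\|g\|_\D=1\}
\]
is finite. The closure of the polynomials in $\X$ is called $\X_0$.

We give an elementary proof of the following theorem of Arcozzi, Rochberg,
Sawyer and Wick \cite{ARSW}. The proof also supplies numerical constants.

\begin{theorem}\label{main}
Let $b$ be holomorphic on $\disk$.
\begin{enumerate}
\item The form $T_b$ is bounded exactly when $b\in\X$, and
\[
\tfrac12\|T_b\|\le\|b\|_\X\le6\|T_b\|.
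\]
\item The form $T_b$ is compact exactly when $b\in\X_0$.
\end{enumerate}
\end{theorem}

The normalization of area affects only the constants. Replacing $dA$ by
$c\,dA$ gives equivalent norms, and turns the form with symbol $b$ into our
form with symbol $b(0)+c(b-b(0))$.

The substance of the theorem is the estimate
$\|gb'\|_2\le C\|T_b\|\,\|g\|_\D$. By duality it is enough to prove it when
$g$ is the holomorphic logarithmic potential $\Phi$ of a positive measure.
After a constant is added to the logarithmic kernel, every such $\Phi$ takes
its values in a narrow sector, so that $\re\Phi^2$ is comparable to
$|\Phi|^2$. We pair $\Phi$ with
\begin{equation}\label{test}
f(z)=\frac1{\Phi(z)}\int_0^z\Phi(\zeta)^2\,b'(\zeta)\,d\zeta ,
\end{equation}
which gives the exact identity
\begin{equation}\label{identity}
\langle f\Phi,b\rangle_\D=\int_\disk\Phi^2\,|b'|^2\,dA .
\end{equation}
What remains is to show that $\|f\|_\D\le C\|\Phi b'\|_2$, and this takes one
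integration by parts.

Section 2 disposes of the routine parts of the theorem and proves three short
lemmas on potentials. Section 3 combines them. The tools are the
Cauchy--Schwarz inequality and the divergence theorem for smooth fields; no
result from the references is used.

\subsection{Earlier Proofs}

The proof in \cite{ARSW} verifies Stegenga's capacitary criterion \cite{St}
for Carleson measures. It selects an almost extremal set, enlarges it in
several ways, and transfers extremal functions from a tree to the disk. An
integral of the form (\ref{identity}) is already the main term there. It is
accompanied by error terms, which are controlled by a collar estimate and a
bilinear Schur test. With the choice (\ref{test}) there are no error terms.
Our Subsections \ref{compact} and \ref{easy} do follow \cite{ARSW}, and are
included for completeness.

Maz'ya and Verbitsky \cite{MV} had earlier proved the corresponding theorem
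for Schr\"odinger forms on $\mathbb R^n$. Cascante and Ortega \cite{CO} gave a
second, shorter proof of the boundedness criterion, designed to bring out the
similarity between the two results. Richter and Sundberg \cite{RS} later
established a precise link between them through weak products of harmonic
Dirichlet functions.

This line of work is the closest to ours. We owe to \cite{MV} the idea of
testing a form on a potential and a quotient by that potential, and of
estimating the quotient by integration by parts. Lemma \ref{division} is a
holomorphic counterpart of their estimate. Their method uses fractional powers
of equilibrium potentials, the Muckenhoupt $A_2$ property of such powers,
weighted bounds for singular integrals, and the capacitary description of
trace measures. None of these is needed here. The function $\Phi^2b'$ is
holomorphic, so it has a primitive and does not have to be projected; this
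removes the weighted theory. Also, the estimates hold for the potential of an
arbitrary compactly supported positive measure; this removes capacity and
equilibrium measures.

Two further ingredients have precedents. The dual form of the Carleson
embedding, in terms of the real part of the reproducing kernel, is used in
\cite{ARS}; it underlies Lemma \ref{energy} and the last step of Section 3.
Powers of a single logarithmic kernel, shifted by a constant, are used in
\cite{ARSW2} to factor particular functions.

\subsection{Interpretation in Terms of Factorization}

As explained in \cite{ARSW}, part (1) identifies $\X$ with the dual of the
weak product $\D\odot\D$, and the obstacle to a direct proof is possible
cancellation between the two terms of $(fg)'=f'g+fg'$. Lemma \ref{division}
rules out such cancellation when $g$ is a potential $\Phi$. It says that if
$h(0)=0$ and $h'=\Phi\psi$, with $\psi$ holomorphic across the circle, then
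$h$ is a single product $f\Phi$ with $\|f\|_\D\le\frac32\|\psi\|_2$.

\section{Preliminary Steps}

Let $\Hol$ be the algebra of functions holomorphic in a neighborhood of
$\overline\disk$. The Taylor polynomials of a function in $\Hol$ converge to
it in $C^1(\overline\disk)$. For $0<r<1$ put $b_r(z)=b(rz)$, so that
$b_r\in\Hol$. Since
$T_b(z^i,z^j)=\max(1,i+j)\,\overline{\hat b(i+j)}$, we have
\begin{equation}\label{dilate}
T_{b_r}(f,g)=T_b(f_r,g_r),\qquad\text{and hence}\qquad\|T_{b_r}\|\le\|T_b\|.
\end{equation}

\subsection{Deducing (2) from (1)}\label{compact}

Let $H_b$ be the matrix of $T_b$ in the orthonormal basis of normalized
monomials. As an operator on $\ell^2$ it has norm $\|T_b\|$, and it is compact
exactly when $T_b$ is. Polynomial symbols give matrices of finite rank, so (1)
shows that $H_b$ is compact for $b\in\X_0$.

Conversely, let $H_b$ be compact. By (\ref{dilate}), $H_{b_r}=S_rH_bS_r$ with
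$S_r=\operatorname{diag}(r^n)$. The $S_r$ are self-adjoint contractions that
tend strongly to the identity, so $H_{b_r}\to H_b$ in norm as $r\to1$. By (1),
$b_r\to b$ in $\X$. Finally, $\|g\|_2\le\|g\|_\D$ gives
$\|p\|_\X\le|p(0)|+\sup_\disk|p'|$ for $p\in\Hol$. Each $b_r$ is therefore the
limit in $\X$ of its Taylor polynomials, and so $b\in\X_0$.

\subsection{The Easy Inequality in (1)}\label{easy}

If $b\in\X$ then $b\in\D$, and the product rule gives, for polynomials $f,g$,
\[
|T_b(f,g)|\le|f(0)g(0)b(0)|+\|f'\|_2\|gb'\|_2+\|g'\|_2\|fb'\|_2
\le2\|b\|_\X\|f\|_\D\|g\|_\D .
\]

\subsection{Holomorphic Potentials and Energy Estimates}

For $|z|\le1$ and $|w|<1$ let
\[
L(z,w)=\log\frac1{1-z\bar w}=\sum_{n\ge1}\frac{(z\bar w)^n}{n}.
\]
Then $K_w=1+L(\cdot,w)$ is the reproducing kernel of $\D$, that is,
$\langle g,K_w\rangle_\D=g(w)$. Because $|z\bar w|<1$,
\begin{equation}\label{kernel}
\re L\ge-\log2,\qquad|\im L|\le\frac\pi2,\qquad
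\re\,(z\,\partial_zL)=\re\frac{z\bar w}{1-z\bar w}\ge-\frac12 .
\end{equation}

For the rest of this section $\nu$ is a nonzero finite positive measure with
compact support in $\disk$. Its \emph{potential} $\Phi\in\Hol$ and its
\emph{energy} $E$ are defined by
\begin{equation}\label{potential}
\Phi(z)=\int\bigl(4+L(z,w)\bigr)\,d\nu(w),\qquad u=\re\Phi,\qquad
E=\int u\,d\nu .
\end{equation}

\begin{lemma}\label{sector}
On $\overline\disk$ we have
\[
u>0,\qquad|\im\Phi|\le\tfrac12u,\qquad\re\,(z\Phi')\ge-\tfrac16u .
\]
In particular $1/\Phi\in\Hol$, $0<E<\infty$, and
$\re\Phi^2\ge\frac35|\Phi|^2$.
\end{lemma}

\begin{proof}
Let $m=\nu(\disk)$. Integrating (\ref{kernel}) gives
$u\ge(4-\log2)m\ge\pi m$, then $|\im\Phi|\le\pi m/2\le u/2$, and
$\re(z\Phi')\ge-m/2\ge-u/6$. With $v=\im\Phi$, the last assertion reads
$u^2-v^2\ge\frac35(u^2+v^2)$, which is the same as $v^2\le u^2/4$.
\end{proof}

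The next lemma is a version of the classical energy inequality for Dirichlet
functions.

\begin{lemma}\label{energy}
We have $\|\Phi\|_\D\le2\sqrt E$, and
$\int|g|\,d\nu\le\sqrt E\,\|g\|_\D$ for all $g\in\D$.
\end{lemma}

\begin{proof}
With $c_n=\int\bar w^n\,d\nu(w)$ we have $\Phi=4c_0+\sum_{n\ge1}c_nz^n/n$. Thus
\[
E=4c_0^2+\sum_{n\ge1}\frac{|c_n|^2}{n},\qquad
\|\Phi\|_\D^2=16c_0^2+\sum_{n\ge1}\frac{|c_n|^2}{n}\le4E .
\]

Next write $g=\sigma|g|$ with $\sigma$ Borel and $|\sigma|=1$, and put
$G=\int\sigma(w)K_w\,d\nu(w)$. The integral converges in $\D$ because $\nu$
has compact support, and $\langle g,G\rangle_\D=\int|g|\,d\nu$. By
(\ref{kernel}) we have $\re K_w>0$, and so
$|K_w(z)|\le\re K_w(z)+\pi/2\le4+\re L(z,w)$. Therefore
\[
\|G\|_\D^2=\iint\sigma(w)\overline{\sigma(z)}K_w(z)\,d\nu(w)\,d\nu(z)
\le\iint\bigl(4+\re L\bigr)\,d\nu\,d\nu=E ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
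\end{proof}

\subsection{Division by a Potential}

\begin{lemma}\label{division}
If $f\in\Hol$ and $f(0)=0$, then
\[
\|f\|_\D\le\frac32\left\|\frac{(f\Phi)'}{\Phi}\right\|_2 .
\]
\end{lemma}

\begin{proof}
Put $\psi=(f\Phi)'/\Phi$ and $q=f\Phi'/u$. The function $u$ is positive and
harmonic near $\overline\disk$. The Cauchy--Riemann equations give
$|\nabla u|=|\Phi'|$ and
$\nabla|f|^2\cdot\nabla u=2\re(f\Phi'\overline{f'})$. Hence we have Picone's
identity in the form
\[
\operatorname{div}\Bigl(|f|^2\,\frac{\nabla u}{u}\Bigr)
=\frac{\nabla|f|^2\cdot\nabla u}{u}-\frac{|f|^2|\nabla u|^2}{u^2}
=2\re(q\overline{f'})-|q|^2 .
\]
On the unit circle the outward normal derivative of $u$ is $\re(z\Phi')$,
which is at least $-u/6$ by Lemma \ref{sector}. The divergence theorem and
$f(0)=0$ now give
\begin{equation}\label{green}
\begin{split}
\int_\disk\bigl(2\re(q\overline{f'})-|q|^2\bigr)\,dA
&\ge-\frac1{6\pi}\int_0^{2\pi}|f(e^{i\theta})|^2\,d\theta\\
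&=-\frac13\sum_{n\ge1}|\hat f(n)|^2\ge-\frac13\|f'\|_2^2 .
\end{split}
\end{equation}

We have $\psi=f'+(u/\Phi)\,q$, and $|u/\Phi-1|=|\im\Phi|/|\Phi|\le\frac12$ by
Lemma \ref{sector}. Using also $|q||f'|\le|q|^2+\frac14|f'|^2$, we obtain the
pointwise bound
\begin{align*}
2\re(\psi\overline{f'})&\ge2|f'|^2+2\re(q\overline{f'})-|q||f'|\\
&\ge\tfrac74|f'|^2+2\re(q\overline{f'})-|q|^2 .
\end{align*}
Integrate this and apply (\ref{green}):
\[
2\|\psi\|_2\|f'\|_2\ge\bigl(\tfrac74-\tfrac13\bigr)\|f'\|_2^2
\ge\tfrac43\|f'\|_2^2 .
\]
Since $\|f\|_\D=\|f'\|_2<\infty$, the lemma follows.
\end{proof}

\section{The Main Estimate}

Let $T_b$ be bounded. Since $|b(0)|=|T_b(1,1)|\le\|T_b\|$, the remaining
inequality $\|b\|_\X\le6\|T_b\|$ will follow from
\begin{equation}\label{goal}
\|gb'\|_2\le5\|T_b\|\,\|g\|_\D,\qquad g\in\D .
\end{equation}
If (\ref{goal}) holds for each $b_r$, then it holds for $b$ by (\ref{dilate})
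and Fatou's lemma. We may therefore assume that $b\in\Hol$. Approximation by
Taylor polynomials then shows that
\begin{equation}\label{extend}
|\langle f_1f_2,b\rangle_\D|\le\|T_b\|\,\|f_1\|_\D\|f_2\|_\D,
\qquad f_1,f_2\in\Hol .
\end{equation}

We first treat potentials. Let $\nu$, $\Phi$ and $E$ be as in
(\ref{potential}), and define $f$ by (\ref{test}). Then $f\in\Hol$, $f(0)=0$
and $(f\Phi)'=\Phi^2b'$. Thus (\ref{identity}) holds, and Lemma \ref{division}
gives $\|f\|_\D\le\frac32\|\Phi b'\|_2$. By Lemma \ref{sector},
(\ref{extend}) and Lemma \ref{energy},
\[
\tfrac35\|\Phi b'\|_2^2\le\re\int_\disk\Phi^2|b'|^2\,dA
=\re\,\langle f\Phi,b\rangle_\D
\le\|T_b\|\cdot\tfrac32\|\Phi b'\|_2\cdot2\sqrt E .
\]
All these quantities are finite, so
\begin{equation}\label{onpotentials}
\|\Phi b'\|_2\le5\|T_b\|\sqrt E .
\end{equation}

Now fix $g\in\D$ and $0<\rho<1$, and set
\[
I=\int_{|z|\le\rho}|g|^2|b'|^2\,dA,\qquad
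d\nu=\chi_{\{|z|\le\rho\}}\,|g|\,|b'|^2\,dA .
\]
We claim that $\sqrt I\le5\|T_b\|\,\|g\|_\D$. We may suppose $I>0$, so that
$\nu\ne0$. Let $\Phi$ and $E$ be the potential and the energy of this measure.
By the Cauchy--Schwarz inequality and (\ref{onpotentials}),
\[
E\le\int_{|z|\le\rho}|\Phi b'|\,|gb'|\,dA\le\|\Phi b'\|_2\sqrt I
\le5\|T_b\|\sqrt E\sqrt I .
\]
Hence $\sqrt E\le5\|T_b\|\sqrt I$, and Lemma \ref{energy} yields
\[
I=\int|g|\,d\nu\le\sqrt E\,\|g\|_\D\le5\|T_b\|\sqrt I\,\|g\|_\D .
\]
Since $I$ is finite, the claim follows. Letting $\rho\to1$ gives (\ref{goal})
and completes the proof of Theorem \ref{main}. \qed

\end{document}
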